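# Exact Four-Phase Relaxation of an ATP-Driven Binary Mechanical System

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Whether an ensemble of two-state molecular switches can produce the four phases of a muscle force transient is disputed. Baker simulated the reversal of force (phase 3) in a binary mechanical system by adding a slowly decaying free energy to its rate constants. Here I remove that variable, make every transition thermodynamically consistent, and let motors differ in strain. Suppose that motor occupancy has one peak and that the relaxation rate is monotone in strain. I prove that with a stiff system spring a length step of any size then gives at most four phases. For small steps the same is true at every spring stiffness outside an explicit interval, inside which at most one oscillatory mode can appear. A condition that does not involve the spring guarantees all four phases, and an explicit system has exactly four at every stiffness. The size of phase 3 obeys a sharp bound set by the free energy of ATP hydrolysis, and every multi-exponential transient below this bound is reproduced exactly by a binary system.

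INTRODUCTION

A collection of identical two-level systems relaxes monotonically after a change in field. Active muscle does not. After a rapid change in length, force jumps (phase 1), recovers quickly (phase 2), pauses or reverses (phase 3), and then recovers slowly (phase 4) (1, 2). Baker proposed that all four phases belong to a binary mechanical system, in which motors switch between a detached state, M, and a force-generating state, AM, while stretching a common spring (3). The proposal has since been developed through further simulations (4, 5).

The case made in Ref. 3 is incomplete. Its flux and force equations make force a linear function of the number of AM motors. On their own they therefore reduce to one autonomous equation, whose solutions are monotone. Phase 3 comes from an additional variable, $\Delta G(t)$, which enters the rate constants and decays at an assigned rate. Phase 4 is ascribed to an ATP-dependent step that is absent from the stated master equations. A model with only two dynamical variables cannot fill the gap. Its small-step response has at most one turning point if the eigenvalues are real and infinitely many if they are complex, whereas four phases require exactly two.

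Other analyses stop short of four phases. Kawai and Halvorson found two states barely adequate for phase 3 and turned to three (6). Palmer et al. obtained phases 2 and 3 from two states and assigned phase 4 to passive-like viscoelasticity (7). Equilibrium theories of coupled switches describe phases 1 and 2 (8, 9).

The model used here is a standard one. It is A.F. Huxley's strain-distributed two-state ensemble (10) with the thermodynamic constraints of T.L. Hill (11), for which Wang and Liu recently gave a variational derivation (12). Distributed models have long been used to compute transients (13, 14). Jülicher and Prost derived the linear response of two-state motors and showed that a spring can make them oscillate (15). Nguyen and Venkadesan found that several two- to five-state models are well described by at most three viscoelastic processes (16). To my knowledge, these studies do not bound the number of phases for a class of rate functions, determine which springs preserve that number, or give the free energy that phase 3 requires.

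Here I solve these three problems, and I give a binary system in which all four phases follow from the master equation alone.

MATERIALS AND METHODS

The system is the network in Fig. 1B (top) of Ref. 3: parallel motor springs of stiffness $\kappa$ in series with a system spring of stiffness $\kappa_s$. A bound motor has strain $y$, which includes its working step. Because motors are not in register with their binding sites, $y$ is uniformly distributed, with $\rho$ motors per unit length. The range of $y$ is taken to be the whole line (10).

The states M and AM are connected by the working step (binding rate $f_+$, reverse rate $f_-$) and by ATP-dependent detachment (rate $g_+$, reverse rate $g_-$). Local detailed balance requires

$$\frac{f_+}{f_-}=e^{-(\Delta G^\circ+\kappa y^2/2)/kT},\qquad \frac{g_+}{g_-}=e^{(\Delta\mu+\Delta G^\circ+\kappa y^2/2)/kT},\qquad\text{Eq. 1}$$

where $\Delta G^\circ$ is the free energy of the unloaded working step at the prevailing $[\mathrm{P_i}]$ and $\Delta\mu\ge0$ is the free energy supplied by one ATP. At strain $y$, the relaxation rate and the steady-state AM occupancy are

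$$r(y)=f_++f_-+g_++g_-,\qquad p(y)=(f_++g_-)/r.$$

With $\theta=(f_++f_-)/r$, Eq. 1 gives $p=\theta p_++(1-\theta)p_-$, so that

$$p_-\le p\le p_+,\qquad p_+=\frac1{1+e^{(\Delta G^\circ+\kappa y^2/2)/kT}},\qquad p_-=\frac1{1+e^{(\Delta\mu+\Delta G^\circ+\kappa y^2/2)/kT}}.\qquad\text{Eq. 2}$$

Conversely, any $r>0$ and any $p$ satisfying Eq. 2 come from rates that obey Eq. 1. One solves for $\theta$ and sets $f_+=\theta rp_+$, $f_-=\theta r(1-p_+)$, $g_-=(1-\theta)rp_-$, and $g_+=(1-\theta)r(1-p_-)$.

Let $x$ be the strain of a motor before a length step $\Delta L$, and let $z(t)$ be the displacement of the track. The occupancy $n(x,t)$ and the force $F$ satisfy

$$\frac{\partial n}{\partial t}=r(x+z)\,[p(x+z)-n],\qquad F=\rho\kappa\int(x+z)\,n\,dx,\qquad F-F_0=\kappa_s(\Delta L-z),\qquad\text{Eq. 3}$$

starting from $n=p(x)$ and the isometric force $F_0$. For a stiff spring ($\kappa_s=\infty$, $z=\Delta L$) the motors are independent, and Eq. 3 gives the exact mean force for any number of motors. For finite $\kappa_s$ it is the mass-action limit, as in Ref. 3.

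I assume that $p$ is continuous and piecewise smooth. I also assume that $r$ is piecewise continuous, is bounded below by a positive constant, and grows at most exponentially.

**Two Conditions.** A system is *single-peaked* if $p$ is nondecreasing up to some strain $y^*$ and nonincreasing beyond it. It is *ordered* if, in addition, $r$ is monotone in either direction. Ordinary kinetics can meet both conditions. For example, let $f_++f_-=f$ be constant, and let detachment be irreversible ($\Delta\mu\to\infty$) and slowed by load, $g_+=g_0e^{-y/\ell}$. Then $r=f+g_+$ is decreasing, and $p=p_+f/(f+g_+)$ is a product of log-concave functions and so has one peak.

**Counting Phases.** Define the normalized transient and its recovery rate by

$$\varphi(t)=[F(t)-F_0]/\Delta L,\qquad R(t)=-d\varphi/dt.$$

Phase 1 is the jump $\varphi(0)$. Phases 2, 3, and 4 are successive intervals on which $R>0$, $R<0$, and $R>0$. Thus phase 3 here means a true reversal. There are at most four phases if the times at which $R<0$ form one interval, possibly empty.

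If $\varphi(t)=\int e^{-rt}w(dr)$ for a signed measure $w$ on positive rates, I call $w$ the spectrum. It has the *negative band* $[a,b]$, with $0<a\le b$, if

$$(r-a)(r-b)\,w(dr)\ge0.\qquad\text{Eq. 4}$$

Such a spectrum gives at most four phases. This is a case of the Descartes–Laguerre rule of signs (17), and the proof is short. With $u=e^{at}R$,

$$\frac{d}{dt}\left[e^{(b-a)t}\frac{du}{dt}\right]=\int(r-a)(r-b)\,r\,e^{(b-r)t}\,w(dr)\ge0.$$

Hence $du/dt$ changes sign at most once, from negative to positive, and the set on which $u<0$ is an interval.

**Stieltjes Representation.** I use one further classical theorem (18). Let $H(\lambda)$ be analytic with $\operatorname{Im}H\ge0$ for $\operatorname{Im}\lambda>0$, and let $\eta|H(i\eta)|$ remain bounded as $\eta\to\infty$. Then $H(\lambda)=\int\tau(dr)/(r-\lambda)$ for a finite positive measure $\tau$. This measure vanishes on any real interval across which $H$ continues analytically with real values.

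RESULTS

I first treat a stiff system spring and then a compliant one. All results are analytical.

**Phase 1.** With a stiff spring, the step shifts the occupancy at strain $y$ to $p(y-\Delta L)$, which then relaxes to $p(y)$ at rate $r(y)$. Therefore

$$\varphi(t)=\rho\kappa\int y\,h(y)\,e^{-r(y)t}\,dy,\qquad h(y)=\frac{p(y-\Delta L)-p(y)}{\Delta L}.\qquad\text{Eq. 5}$$

The jump is $\varphi(0)=\rho\kappa\int p\,dy\equiv K_1$, the stiffness of the bound motors. The spectrum is obtained by collecting the weight $\rho\kappa\,y\,h(y)\,dy$ according to the value of $r(y)$.

**Phases 2, 3, and 4.** *Result 1. An ordered system with a stiff spring has at most four phases after a stretch or release of any size.*

Let $I$ be the interval with endpoints $y^*$ and $y^*+\Delta L$. To the left of $I$, both arguments of $p$ in Eq. 5 lie on the rising side of the peak, so $h\le0$. To the right of $I$ both lie on the falling side, so $h\ge0$. Within $I$ they lie on opposite sides, so $h$ is nondecreasing. Thus there is a point $y_1$ in $I$ with $(y-y_1)h(y)\ge0$ for all $y$.

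The weight $yh(y)$ is consequently nonpositive between $0$ and $y_1$ and nonnegative elsewhere. Let $a\le b$ be the values $r(0)$ and $r(y_1)$. Because $r$ is monotone, the motors between $0$ and $y_1$ have rates in $[a,b]$, and all others have rates outside $(a,b)$. This is Eq. 4, which proves the result.

The three relaxations thus come from three ranges of strain. When $y_1>0$, these are the negatively strained motors, the positively strained motors below $y_1$, and the motors beyond $y_1$. The middle group drives phase 3.

The proof also makes a prediction. If $y^*>0$ and $p(y^*)>p(0)$, there is a release $\Delta L_0<-y^*$ for which $p(-\Delta L_0)=p(0)$. For this release one can take $y_1=0$. The spectrum is then nonnegative and phase 3 disappears, whatever the form of $r$.

**The System Spring.** A compliant spring couples all motors. For small steps, write $n=p(x)+q$ and linearize Eq. 3:

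$$\partial q/\partial t=r(x)\,[p'(x)z-q],\qquad F-F_0=K_1z+\rho\kappa\int xq\,dx.$$

From here on, $w$ denotes the small-step limit of the stiff-spring spectrum, with weight $-\rho\kappa\,y\,p'(y)\,dy$ and total $K_1$. Laplace transformation gives the stiffness of the motors, $K_0$, and that of the whole system, $K=s\hat\varphi(s)$:

$$K_0(s)=\int\frac{s\,w(dr)}{s+r},\qquad K(s)=\frac{\kappa_sK_0(s)}{\kappa_s+K_0(s)}.\qquad\text{Eq. 6}$$

Define

$$\Lambda(\lambda)=-K_0(-\lambda)=\lambda\int\frac{w(dr)}{r-\lambda}.$$

*Result 2. Let $w$ have the negative band $[a,b]$, with $a<b$, and let the integrals $\Lambda(a)$ and $\Lambda(b)$ converge absolutely. Then $\Lambda(a)<\Lambda(b)$. For every $\kappa_s>0$ outside the interval*

$$\Lambda(a)\le\kappa_s\le\Lambda(b),\qquad\text{Eq. 7}$$

*the small-step transient decays exponentially and has a spectrum with the same negative band. It therefore has at most four phases. For every $\kappa_s>0$, inside the interval or not, $K$ has at most one pair of non-real poles.*

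The hypotheses hold for an ordered system with smooth $p$ and $r$, with $r'\ne0$ and $y^*\ne0$, because the weight then vanishes at both edges of the band. They also hold for a discrete spectrum when $a$ and $b$ lie in its gaps. The proof restores positivity with a rational factor, a device from the theory of definitizable operators (19).

Put $\nu(dr)=r\,w(dr)$ and $c=\kappa_s+K_1$, and let

$$D(\lambda)=\kappa_s-\Lambda(\lambda)=c-\int\frac{\nu(dr)}{r-\lambda},\qquad\text{so that}\qquad K(s)=\kappa_s-\frac{\kappa_s^2}{D(-s)}.$$

By Eq. 4, $\Lambda(b)-\Lambda(a)=(b-a)\int\nu(dr)/[(r-a)(r-b)]>0$.

Suppose that $\kappa_s>\Lambda(b)$, which means $D(b)>0$. The identity

$$\frac{\lambda-a}{(\lambda-b)(r-\lambda)}=\frac{r-a}{(r-b)(r-\lambda)}+\frac{b-a}{(r-b)(\lambda-b)}\qquad\text{Eq. 8}$$

gives

$$E(\lambda)\equiv-\frac{\lambda-a}{\lambda-b}D(\lambda)=-c+\int\frac{r-a}{r-b}\,\frac{\nu(dr)}{r-\lambda}+\frac{(b-a)D(b)}{b-\lambda}.\qquad\text{Eq. 9}$$

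Every weight in Eq. 9 is nonnegative, so $\operatorname{Im}E>0$ in the upper half-plane. On the real axis to the left of these weights, $E$ is increasing, and $E(0)=-\kappa_sa/b<0$. Hence $E<0$ on $(-\infty,\epsilon)$ for some $\epsilon>0$. The Stieltjes representation applied to $-1/E-1/c$ gives

$$-\frac1{E(\lambda)}=\frac1c+\int\frac{\tau(dr)}{r-\lambda},\qquad\text{Eq. 10}$$

with $\tau$ finite, positive, and supported in $[\epsilon,\infty)$.

At $\lambda=b+i\eta$, Eq. 9 gives $|1/E|\le\eta/[(b-a)D(b)]$. Taking the imaginary part of Eq. 10 and letting $\eta\to0$ shows that $\int\tau(dr)/(r-b)^2<\infty$. The same limit in Eq. 10 itself then gives $1/c+\int\tau(dr)/(r-b)=0$.

Now multiply Eq. 10 by $(\lambda-a)/(\lambda-b)$ and use Eq. 8 again. The terms in $1/(\lambda-b)$ cancel, leaving

$$\frac1{D(\lambda)}=\frac1c+\int\frac{r-a}{r-b}\,\frac{\tau(dr)}{r-\lambda}.$$

Since $K(0)=0$, it follows that

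$$\varphi(t)=\int e^{-rt}\,\tilde w(dr),\qquad\tilde w(dr)=\frac{\kappa_s^2\,(r-a)}{r\,(r-b)}\,\tau(dr).$$

This spectrum lies in $[\epsilon,\infty)$ and satisfies Eq. 4. If instead $\kappa_s<\Lambda(a)$, then $(a-b)D(a)>0$, and the same proof applies with $a$ and $b$ exchanged.

Finally, suppose that $D$ had two zeros $\lambda_1,\lambda_2$ in the upper half-plane, counted with multiplicity. Expand

$$\frac{(r-a)(r-b)}{|r-\lambda_1|^2\,|r-\lambda_2|^2}$$

in partial fractions in $r$, and integrate against $\nu$. Each simple fraction $1/(r-\lambda_j)$ or its conjugate integrates to $c$, because $D(\lambda_j)=0$. The coefficients of these fractions sum to zero, because the expression decays as $r^{-2}$. A double fraction occurs only at a double zero, where it integrates to $-D'(\lambda_j)=0$. The integral therefore vanishes, although Eq. 4 makes it strictly positive. This contradiction completes the proof.

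The exceptional interval cannot be reduced in general. Consider the three-process form used to describe muscle (20),

$$\int e^{-rt}w(dr)=Ae^{-r_At}-Be^{-r_Bt}+Ce^{-r_Ct},\qquad r_A<r_B<r_C,\qquad\text{Eq. 11}$$

with $A,C\ge B>0$. Choose $a$ to maximize $\Lambda$ on $(r_A,r_B)$ and $b$ to minimize it on $(r_B,r_C)$. For $\kappa_s>0$ strictly inside Eq. 7, $D$ has no zero in either gap. It has none for $\lambda\le0$ or $\lambda>r_C$, where $\Lambda\le0$. On $(0,r_A)$,

$$\Lambda'=\frac{Ar_A}{(r_A-\lambda)^2}-\frac{Br_B}{(r_B-\lambda)^2}+\frac{Cr_C}{(r_C-\lambda)^2}>0,$$

so $D$ has one simple zero there. The numerator of $D$ is cubic, so its other two zeros are non-real. For these systems, the interior of Eq. 7 is exactly the set of stiffnesses that produce an oscillatory mode.

**Emergence of All Four Phases.** *Result 3. Suppose that $\int r\,w(dr)>0$ and that $K_0'(s_1)>0>K_0'(s_2)$ for some $0<s_1<s_2$. Then the small-step transient has at least four phases for every spring with which it decays exponentially. Under the hypotheses of Result 2, it has exactly four for every $\kappa_s$ outside Eq. 7.*

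Because $K(s)=\varphi(0)-\hat R(s)$, Eq. 6 gives

$$R(0)=\frac{\kappa_s^2}{c^2}\int r\,w(dr)>0,\qquad\int_0^\infty t\,e^{-st}R(t)\,dt=K'(s)=\frac{\kappa_s^2\,K_0'(s)}{[\kappa_s+K_0(s)]^2}.$$

The first relation gives phase 2. The second shows that the spring never changes the sign of $K'$. Since $K'(s_2)<0$, $R$ is negative somewhere, which gives phase 3.

Let $t_1$ be the infimum of the times at which $R<0$. If $R\le0$ at all later times, then

$$e^{st_1}K'(s)=\int_0^\infty t\,e^{s(t_1-t)}R(t)\,dt$$

would be nondecreasing in $s$. This contradicts $K'(s_1)>0>K'(s_2)$. Thus $R$ becomes positive again, which gives phase 4.

**The Free Energy of Phase 3.** Let $\mu=\Delta\mu/kT$, and define

$$\beta(\mu)=\max_{\xi\ge0}\ \frac{\xi\,\big(e^{\mu-\xi^2/2}-1\big)}{\sqrt{\pi/2}+\xi+\int_\xi^\infty e^{-\eta^2/2}\,d\eta}.\qquad\text{Eq. 12}$$

*Result 4. Consider small steps and a stiff spring.*

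*(i) In any single-peaked system, the total negative weight of the spectrum is at most $\beta(\mu)K_1$. The rise in $\varphi$ during phase 3 obeys the same bound. The constant is the best possible, even among ordered systems.*

*(ii) Let $\varphi=\sum_jW_je^{-r_jt}$ be any finite sum with $r_j>0$, $\sum_jW_j>0$, and $\sum_{W_j<0}|W_j|<\beta(\mu)\sum_jW_j$. Then $\varphi$ is exactly the transient of a single-peaked binary system obeying Eq. 1.*

Measure strain by $\xi=y\sqrt{\kappa/kT}$ and weights in units of $\rho\sqrt{\kappa kT}$. Eq. 2 is even in $\xi$, so I may assume that the peak is at $\xi^*\ge0$. The negative weight is then at most

$$B=\int_0^{\xi^*}\xi\,p'\,d\xi=\int_0^{\xi^*}[p(\xi^*)-p(\xi)]\,d\xi.$$

A rise $\varphi(t_2)-\varphi(t_1)$ with $t_2>t_1$ cannot exceed $B$, because positive weights only lower $\varphi$.

Let $p_0=p_-(0)$. Eq. 2 gives $p\ge p_0e^{-\xi^2/2}$ everywhere, and the single peak gives $p\ge p_0$ on $[0,\xi^*]$. If $\xi^{*2}/2\ge\mu$, then $p(\xi^*)\le p_0$ and $B=0$. Otherwise Eq. 2 gives $p(\xi^*)\le p_0e^{\mu-\xi^{*2}/2}$, and so

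$$B\le p_0\,\xi^*\big(e^{\mu-\xi^{*2}/2}-1\big),\qquad K_1\ge p_0\Big[\sqrt{\pi/2}+\xi^*+\int_{\xi^*}^\infty e^{-\eta^2/2}d\eta\Big].$$

Division proves the bound.

To show sharpness for $\mu>0$, let $\xi^*$ be a maximizer in Eq. 12 and construct $p$ as follows:

- $p=p_-$ for $\xi\le0$ and for $\xi\ge\xi^*+\epsilon$.
- $p=p_0$ on $[0,\xi^*-\epsilon]$.
- On $[\xi^*-\epsilon,\xi^*]$, $p$ rises linearly to a height between $p_0$ and $p_+(\xi^*)$.
- On $[\xi^*,\xi^*+\epsilon]$, $p=\theta p_++(1-\theta)p_-$, with $\theta$ falling linearly to zero.

This profile is single-peaked and satisfies Eq. 2. At the greatest height, $B/K_1\to\beta$ as $\epsilon\to0$ and $\Delta G^\circ\to\infty$. Assign constant rates $r_A<r_B<r_C$ to the ranges $\xi<0$, $0<\xi<\xi^*$, and $\xi>\xi^*$. The system is then ordered and has the form of Eq. 11. As the ratios of the rates diverge, the rise in $\varphi$ between $t=(r_Br_C)^{-1/2}$ and $t=(r_Ar_B)^{-1/2}$ approaches $B$. This proves (i).

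For (ii), note that $B/K_1$ depends continuously on the height and vanishes at height $p_0$. It can therefore be set to any value in $[0,\beta)$, including that of the prescribed sum. Divide $(0,\xi^*)$ into pieces whose weights are proportional to the negative $W_j$. Divide the rest of the line into pieces whose weights are proportional to the positive $W_j$. Give each piece its rate $r_j$, and choose $\rho$ to fix the overall scale. The converse to Eq. 2 supplies the four rate functions. This proves (ii).

Near equilibrium, the denominator in Eq. 12 tends to $\sqrt{2\pi}$ and the maximum occurs at $\xi^2\approx2\mu/3$. Thus

$$\beta(\mu)\sim(2\mu/3)^{3/2}/\sqrt{2\pi}\qquad(\mu\to0).$$

A small-step phase 3 is therefore impossible without ATP, and its largest possible size grows as the 3/2 power of the driving free energy. At $\Delta\mu=20\,kT$, setting $\xi=1$ in Eq. 12 gives $\beta>10^8$. At physiological driving, the condition in (ii) is no practical restriction.

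**Length Steps in an Explicit System.** Table 1 defines an ordered system. Its value of $\ln[p/(1-p)]+\xi^2/2$ lies between $-2.31$ and $-0.88$, so Eq. 2 holds strictly. Its isometric force is positive because $p(\xi)>p(-\xi)$ for $\xi>0$. In units of $0.1\rho\sqrt{\kappa kT}$, its spectrum is Eq. 11 with

$$A=\sqrt{\pi/2}\approx1.253,\qquad B=\tfrac23,\qquad C=2+2e^{1/2}\!\int_1^\infty e^{-\eta^2/2}d\eta\approx3.311,$$

and $K_1\approx3.898$. With rates in s$^{-1}$, $\int r\,w>0$ and $K_0'(0)=A/2-B/40+C/2000>0$, while

$$K_0'(40)=\frac{2A}{42^2}-\frac{40B}{80^2}+\frac{2000C}{2040^2}\approx-1.2\times10^{-3}.$$

Result 3 therefore applies, with $s_1$ near zero. Taking $a=10$ and $b=140$ gives

$$\frac{\Lambda(140)}{140}=-\frac A{138}+\frac B{100}+\frac C{1860}\approx-6\times10^{-4}.$$

The interval in Eq. 7 contains no positive stiffness. *This binary system is stable and has exactly four small-step phases for every system spring.*

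With a stiff spring, the four phases persist at finite steps. Let $\delta=\Delta L\sqrt{\kappa/kT}>0$ and $m=\min(1,1/\delta)$, and measure $p$ in units of 0.1. Eq. 5 again has the form of Eq. 11, with amplitudes $A_\delta$, $B_\delta$, and $C_\delta$. These satisfy three bounds:

- $A_\delta=\delta^{-1}\int_0^\delta dv\int_{-\infty}^{-v}p\,d\xi$, so $0<A_\delta\le1.26\,m$.
- On $[0,1]$, $p(\xi)-p(\xi-\delta)\ge\xi^2\min(\delta,1)$, so $B_\delta\ge m/4$.
- $C_\delta=K_1-A_\delta+B_\delta$, so $B_\delta<C_\delta<3.9+B_\delta$.

Hence $R>0$ at $t=0$ and at long times, while $R(10\text{ ms})\le2.5\,m-6.6\,m+2\times10^{-5}$. The last quantity is negative for all $\delta\le10^5$, far beyond any physical stretch. By Result 1, every such stretch gives exactly four phases. Small releases do also, by continuity, whereas the release $\delta=-\sqrt{1+2\ln2}$ gives monotone recovery.

**[P$_i$] Steps.** As in Ref. 3, let a jump in $[\mathrm{P_i}]$ by a factor $\gamma>1$ multiply $f_-$ by $\gamma$. The new relaxation rate is $\tilde r=r+(\gamma-1)f_-$, and the new occupancy is $rp/\tilde r$. With a stiff spring, force does not jump, and Eq. 3 gives

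$$-\frac{dF}{dt}=\rho\kappa(\gamma-1)\int y\,f_-(y)\,p(y)\,e^{-\tilde r(y)t}\,dy.\qquad\text{Eq. 13}$$

Take the system in Table 1 with $\gamma<20$. Then $\tilde r\le2\gamma$ for $y<0$ and $\tilde r\ge40$ for $y>0$. For any $a$ between these values, $e^{at}$ times Eq. 13 decreases strictly to $-\infty$.

Its initial value is positive. Indeed, $p$, $\theta$, and $r$ are all larger at $y>0$ than at $-y$, and so is $f_-=\theta r(1-p_+)$. Force therefore falls and then reverses exactly once. These are the two phases simulated in Ref. 3 to describe caged-$\mathrm{P_i}$ experiments (21), obtained here without $\Delta G(t)$.

DISCUSSION

The phases of a force transient have often been counted as evidence for biochemical states, and Baker argued that two states are enough (3). Results 3 and 4 establish that claim for a thermodynamically consistent model. At physiological $\Delta\mu$, essentially any decaying sum of exponentials is the small-step response of a two-state ensemble. With a compliant spring this statement applies to $K_0$, which is recovered from the measured stiffness through $1/K_0=1/K-1/\kappa_s$. Counting small-step exponentials therefore cannot establish a third state. This does not conflict with Ref. 6, whose schemes have no continuous distribution of strain.

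Results 1 and 2 explain why the number of phases should be four. Motor force changes sign once, at zero strain. The change in occupancy caused by a step also changes sign once, near the peak. Their product has two sign changes, and ordered rates convert these into at most two turning points in time. A system spring shifts the rates and amplitudes, but it can add phases only when its stiffness lies in Eq. 7. Small-step spring-driven oscillations of the kind found by Jülicher and Prost (15) are confined to that interval and have a single mode.

The mechanism differs from that of Ref. 3. Phase 3 is paid for by ATP, which moves the peak of occupancy away from zero strain, and it needs no delayed exchange of free energy with the surroundings. The cost is that the distribution of strain must be retained, so the motor springs cannot be merged into a single system spring.

The analysis has limits. Steps of arbitrary size are treated only for a stiff spring, and compliant springs only for small steps. Inside Eq. 7, I bound the number of oscillatory modes but give no upper bound on the number of phases. Monotone $r$ is a sufficient condition that myosin need not satisfy, although Result 2 uses only the sign pattern of the spectrum. Table 1 is an illustration and has not been fitted to muscle. Whether one pair of functions $p$ and $r$ can match measured transients at all step sizes remains open, and Eq. 5 provides the test.

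**References**

1. Huxley, A.F., and R.M. Simmons. 1971. Proposed mechanism of force generation in striated muscle. *Nature*. 233:533–538.

2. Ford, L.E., A.F. Huxley, and R.M. Simmons. 1977. Tension responses to sudden length change in stimulated frog muscle fibres near slack length. *J. Physiol.* 269:441–515.

3. Baker, J.E. 2022. Chemical relaxation of a binary mechanical model system. *arXiv* preprint, March 2022.

4. Baker, J.E. 2024. Four phases of a force transient emerge from a binary mechanical system. *J. Muscle Res. Cell Motil.* 45:211–220.

5. Murthy, V., and J.E. Baker. 2024. Stochastic force generation in an isometric binary mechanical system. *J. Gen. Physiol.* 156:e202313493.

6. Kawai, M., and H.R. Halvorson. 2007. Force transients and minimum cross-bridge models in muscular contraction. *J. Muscle Res. Cell Motil.* 28:371–395.

7. Palmer, B.M., D.M. Swank, M.S. Miller, B.C.W. Tanner, M. Meyer, and M.M. LeWinter. 2020. Enhancing diastolic function by strain-dependent detachment of cardiac myosin crossbridges. *J. Gen. Physiol.* 152:e201912484.

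8. Caruel, M., and L. Truskinovsky. 2016. Statistical mechanics of the Huxley-Simmons model. *Phys. Rev. E.* 93:062407.

9. Staniscia, F., and L. Truskinovsky. 2019. Passive viscoelastic response of striated muscles. *arXiv*:1906.08603.

10. Huxley, A.F. 1957. Muscle structure and theories of contraction. *Prog. Biophys. Biophys. Chem.* 7:255–318.

11. Hill, T.L. 1974. Theoretical formalism for the sliding filament model of contraction of striated muscle. Part I. *Prog. Biophys. Mol. Biol.* 28:267–340.

12. Wang, Y., and C. Liu. 2026. Thermodynamically consistent modeling of ATP-driven cross-bridge dynamics in muscle contraction. *arXiv*:2602.01743.

13. Thorson, J., and D.C.S. White. 1969. Distributed representations for actin-myosin interaction in the oscillatory contraction of muscle. *Biophys. J.* 9:360–390.

14. Podolsky, R.J., and A.C. Nolan. 1973. Muscle contraction transients, cross-bridge kinetics, and the Fenn effect. *Cold Spring Harb. Symp. Quant. Biol.* 37:661–668.

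15. Jülicher, F., and J. Prost. 1997. Spontaneous oscillations of collective molecular motors. *Phys. Rev. Lett.* 78:4510–4513.

16. Nguyen, K.D., and M. Venkadesan. 2021. Rheology of crossbridge ensembles. *bioRxiv*. doi:10.1101/2021.12.29.474482.

17. Pólya, G., and G. Szegő. 1976. Problems and Theorems in Analysis II, Part V. Springer.

18. Teschl, G. 2014. Mathematical Methods in Quantum Mechanics, 2nd ed., Section 3.4. American Mathematical Society.

19. Langer, H. 1982. Spectral functions of definitizable operators in Krein spaces. *Lecture Notes in Math.* 948:1–46.

20. Kawai, M., and P.W. Brandt. 1980. Sinusoidal analysis: a high resolution method for correlating biochemical reactions with physiological processes in activated skeletal muscles of rabbit, frog and crayfish. *J. Muscle Res. Cell Motil.* 1:279–303.

21. Dantzig, J.A., Y.E. Goldman, N.C. Millar, J. Lacktis, and E. Homsher. 1992. Reversal of the cross-bridge force-generating transition by photogeneration of phosphate in rabbit psoas muscle fibres. *J. Physiol.* 451:247–278.

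**Table 1.** A binary system with exactly four small-step phases for every system spring. Here $\xi=y\sqrt{\kappa/kT}$, $\Delta G^\circ=-6\,kT$, and $\Delta\mu=20\,kT$. The values of $\rho$, $\kappa$, and $\kappa_s$ are arbitrary. The four rate functions follow from the converse to Eq. 2.

| Strain | Occupancy, $p$ | Rate, $r$ | Role |
|---|---|---|---|
| $\xi<0$ | $0.1\,e^{-\xi^2/2}$ | 2 s$^{-1}$ | Phase 4 |
| $0\le\xi<1$ | $0.1\,(1+\xi^2)$ | 40 s$^{-1}$ | Phase 3 |
| $\xi\ge1$ | $0.2\,e^{(1-\xi^2)/2}$ | 2000 s$^{-1}$ | Phase 2 |
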